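\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\inv}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Definable linear groups and exotic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

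\begin{abstract}
Chatzidakis and Cherlin used the groups of mixed type to produce stable groups which are not algebraic. We prove a converse for linear groups.

Let $K$ be a stable field of positive characteristic, with arbitrary additional structure. We determine all Zariski dense definable subgroups of $\PGL_2(K)$. In any simple algebraic group, we determine those which have at least three elements in some long root subgroup. Up to a diagonal factor, they are Chevalley groups or groups of mixed type over a definable separably closed field.

In characteristic other than $2$ and $3$ we assume only that the theory does not have the strict order property. A Zariski dense definable subgroup which meets the center of a unipotent radical then lies between $\bH(F)^+$ and $\bH(F)$, for a form $\bH$ over a definable field $F$.
\end{abstract}

\maketitle

\section{Introduction}

Infinite simple groups of finite Morley rank are expected to be algebraic. For stable groups the corresponding statement is false. Chatzidakis and Cherlin \cite{CC} obtained counterexamples by equipping an imperfect separably closed field with suitable predicates, and forming the associated groups of Tits, of Tits and Weiss, and of Timmesfeld. Their stable groups are definable subgroups of simple algebraic groups over a stable field, and they all occur in characteristic $2$ or $3$.

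One would like to know whether this reflects the method of construction or the nature of stable groups. A stable field can carry a great deal of additional structure, and there is in general no dimension theory for its definable sets. So there seems to be plenty of room for other exotic linear groups, in any characteristic.

We show that groups of mixed type are the only ones that occur, under suitable hypotheses. For $\PGL_2$ over a stable field of positive characteristic no further hypothesis is needed. In higher rank we assume that the group contains a unipotent element of a suitable kind, or in characteristic $2$ two such elements. Neither a BN-pair nor a subfield is given in advance.

\subsection{The groups}

Let $\bG$ be a simple algebraic group of adjoint type, split over a field $K$, with maximal torus $\bT$ and root elements $x_\beta(a)$ normalized in the manner of Chevalley. Given additive subgroups $\Lambda_l,\Lambda_s$ of $K$, we put
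\[
E(\Lambda_l,\Lambda_s)=\gen{\,x_\beta(\Lambda_l)\ (\beta\text{ long}),\ \ x_\beta(\Lambda_s)\ (\beta\text{ short})\,}.
\]
If there is only one root length, all roots are long and we take $\Lambda_s=\Lambda_l$.

\begin{defn}\label{def:system}
Suppose that $K$ has characteristic $p>0$ and that $F$ is a subfield. A \emph{mixed system over $F$} is a pair of $F$-subspaces
\[F\le\Lambda_l\le\Lambda_s\le F^{1/p}\cap K\]
of one of the following kinds.
\begin{enumerate}
\item $\Lambda_l=\Lambda_s=F$.
\item The type is $F_4$ with $p=2$, or $G_2$ with $p=3$; $\Lambda_l=F$ and $\Lambda_s$ is a field.
\item $p=2$ and $n\ge3$; either the type is $B_n$ and $\Lambda_l=F$, or the type is $C_n$ and $\Lambda_s$ is a field.
\item $p=2$, the type is $B_2$, and $\Lambda_l\Lambda_s\subseteq\Lambda_s$.
\item $p=2$ and the type is $A_1$.
\end{enumerate}
\end{defn}

In case (1) the group $E(\Lambda_l,\Lambda_s)$ is a Chevalley group. In cases (2) and (3), when both parameters are fields, it is the group of mixed type of \cite[\S\,3]{CC}. Case (3) also allows the variation in which one parameter is only a vector space. In case (4) the system is a weak indifferent set, and in case (5) we have Timmesfeld's group $\SL_2(\Lambda_l)$. These last two cases are studied in \cite[\S\S\,7, 4]{CC}.

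\subsection{Earlier work}

Poizat \cite{Po} proved that an infinite simple definable subgroup of $\GL_n(K)$, for $K$ of finite Morley rank, is algebraic if the characteristic is positive. In characteristic zero he showed that a counterexample must consist of semisimple elements. Mustafin and Poizat \cite{MP} treated superstable subgroups of $\SL_2$ and $\mathrm{PSL}_2$. There are related results over pseudofinite fields by Hrushovski and Pillay \cite{HP}, and for finite groups by Larsen and Pink \cite{LP}. All of these use a rank, a dimension, or counting, and none of those is available here.

On the algebraic side, Nuzhin \cite{Nu} found the groups of mixed type among the groups lying between Chevalley groups over two fields, one algebraic over the other. The calculations of \S\,\ref{sec:mixed} are of the same kind. For transcendental extensions free products appear \cite{Ste}, and it is the model theory which has to exclude them. Our passage from two opposite unipotent radicals to a form over a field is suggested by the arithmeticity theorems for discrete groups, for which see \cite{BM}.

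We use one recent theorem, due to Conant, Freitag, Terry and Ye \cite[Theorem 1.1]{CFTY}: \emph{an infinite stable field of positive characteristic is separably closed.}

\subsection{The method}

Let $G$ be the definable group, and let $\Gamma$ be a subgroup with few generators. The intersection of all conjugates of $G$ containing $\Gamma$ is uniformly definable from the generators. It is normalized by every element of the ambient algebraic group which normalizes $\Gamma$, whether or not that element has anything to do with $G$.

Two opposite unipotent lines are normalized by a torus, and two elements of $\PGL_2$ generating an irreducible group are inverted by an involution. Now shrink $\Gamma$ until the intersection stops decreasing. At that point a single definable group inherits the symmetries of several different subgroups, and this produces the elements we need. The argument occupies Lemma~\ref{lem:main} and Proposition~\ref{prop:rank1}. The rest of the paper is group theory.

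\subsection{Main results of the paper}

Fields may always carry additional structure, and ``dense'' means Zariski dense. We begin with the analog of Dickson's list of subgroups.

\medskip\noindent\textbf{Theorem \ref{thm:rank1}.}
{\em Let $K$ be an infinite stable field of characteristic $p>0$, and let $G$ be a definable subgroup of $\PGL_2(K)$ which is neither finite nor solvable. Then $G$ is conjugate to $E(\Lambda,\Lambda)\,T$, where $\Lambda$ is definable and $T$ is a diagonal subgroup. Either $\Lambda$ is a separably closed field, or $p=2$ and $\Lambda$ is a subspace of $F^{1/2}$ containing $F$, over a definable separably closed field $F$.}

\medskip
Call a subgroup of $\bG$ \emph{isotropic} if it meets nontrivially the center of the unipotent radical of some parabolic subgroup. This holds if it contains a long root element, or a dense subgroup of a nontrivial unipotent radical. In characteristic zero it amounts to having an element $u\neq1$ with $(\Ad u-1)^3=0$.

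\medskip\noindent\textbf{Theorem \ref{thm:main}.}
{\em Let $K$ be an infinite stable field of characteristic $p>0$, let $\bG$ be simple of adjoint type, and let $G\le\bG(K)$ be definable and dense. Suppose that some long root subgroup contains at least three elements of $G$, or that $p\ge5$ and $G$ is isotropic. Then, after a finite extension of $K$ and a conjugation,
\[G=E(\Lambda_l,\Lambda_s)\,(G\cap\bT)\]
for a definable mixed system over a definable separably closed field. In particular, if $G$ is simple then it is a Chevalley group or a group of mixed type.}

\medskip
Every group of the stated form satisfies the first hypothesis. For odd $p$ that hypothesis just says that $G$ contains a long root element.

Away from the two small characteristics much less than stability is needed. The next theorem covers stable fields of characteristic zero, and also fields with simple theories. As usual, $\bH(F)^+$ is the subgroup generated by the $F$-points of the unipotent radicals of parabolic $F$-subgroups.

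\medskip\noindent\textbf{Theorem \ref{thm:nsop}.}
{\em Let $K$ be a field of characteristic other than $2,3$ whose theory does not have the strict order property. Let $\bG$ be simple of adjoint type, and let $G\le\bG(K)$ be definable and dense. Then $G$ is isotropic if and only if
\[\bH(F)^+\le G\le\bH(F)\]
for some definable subfield $F$ of a finite extension of $K$, and some $F$-isotropic $F$-form $\bH$ of $\bG$.}

\medskip
We do not classify the groups which fail to be isotropic when the Lie rank is at least $2$. That problem includes the case left open by Poizat in finite Morley rank; see \S\,\ref{sec:end}.

\section{Preliminaries}

\subsection{The chain condition}

Throughout, $K$ is an infinite field whose theory does not have the strict order property. We use this in the following form.
\begin{quote}
(DCC) No uniformly definable family of sets contains an infinite strictly descending chain.
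\end{quote}
Finite extensions of $K$ are interpretable, so we may pass to one when convenient.

The \emph{multiplier field} of a nonzero definable additive subgroup $A$ of $K^n$ is
\[F(A)=\{t\in K\mid tA\subseteq A\}.\]
This is a definable subring. It is a field, since for $0\ne t\in F(A)$ the chain $(t^iA)$ stabilizes, and so $tA=A$.

\begin{lem}\label{lem:PI}
Let $V$ be a finite dimensional $K$-space, let $\Gamma\le\GL(V)$ be absolutely irreducible, and let $A\ne0$ be a definable $\Gamma$-invariant additive subgroup of $V$. Put $F=F(A)$. Then $F[\Gamma]$ is a central simple $F$-algebra, and $F[\Gamma]\otimes_FK=\End(V)$. In particular the traces of the elements of $\Gamma$ lie in $F$.
\end{lem}

\begin{proof}
The ring $F[\Gamma]$ spans $\End(V)$ over $K$. So it is prime, it satisfies a polynomial identity, and its center consists of scalars. These scalars preserve $A$, so the center is $F$. By the theorems of Kaplansky, Posner and Rowen \cite{Ro}, a prime ring with a polynomial identity whose center is a field is simple and finite dimensional over its center. The surjection $F[\Gamma]\otimes_FK\to\End(V)$ is therefore an isomorphism.
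\end{proof}

\subsection{Parabolic subgroups}

Let $\bG$ be simple of adjoint type and split over $K$, with maximal torus $\bT$, Lie algebra $\mathfrak g$, and root subgroups $\bU_\beta$. We write ${}^gx=gxg\inv$.

\begin{defn}
A \emph{frame} is a nonempty set $\{\beta_1,\dots,\beta_r\}$ of pairwise orthogonal long roots such that the cocharacter $\lambda=\sum\beta_i^\vee$ satisfies $|\gen{\gamma,\lambda}|\le2$ for all roots $\gamma$. In characteristic $2$ or $3$ we require $r=1$.
\end{defn}

Fix a frame, and order the roots so that $\lambda$ is dominant. Let $\bP=\bL\bQ$ and $\bP^-=\bL\bQ^-$ be the opposite parabolic subgroups defined by $\lambda$, with common Levi factor $\bL$. Let $\bZ$ and $\bZ^-$ be the products of the root subgroups of weight $2$ and $-2$. If $r=1$, then $\beta_1$ is the highest root $\theta$ and $\bZ=\bU_\theta$.

The following facts are immediate for $r=1$. For the structure of unipotent radicals in the other cases see \cite{ABS}.
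\begin{enumerate}
\item[(P1)] The group $\bZ$ is central in $\bQ$. Both $\bZ$ and $\bQ/\bZ$ are vector groups, on which $\lambda(t)$ acts as $t^2$ and $t$ respectively. The action of $\bL$ on $\bZ$ is linear and irreducible.
\item[(P2)] Let $\rho:\bG\to\GL(V)$ be the irreducible representation of highest weight $\theta$. Its weights under $\lambda$ are at most $2$, and the space $V_2$ of weight $2$ is isomorphic to $\bZ$ as an $\bL$-module. In characteristic other than $2,3$, the map $\rho$ is a closed immersion.
\end{enumerate}

The groups $\gen{\bU_{\pm\beta_i}}$ commute with one another, and so give a diagonal homomorphism $\SL_2\to\bG$ with torus $\lambda$. The element $\prod x_{\beta_i}(1)$ has an open $\bL$-orbit in $\bZ$. This is clear for $r=1$. Otherwise, let $e\in\mathfrak g_2$ be the corresponding vector; then $(\ad e)^2$ maps $\mathfrak g_{-2}$ onto $\mathfrak g_2$, and so $[\mathfrak g_0,e]=\mathfrak g_2$. We call the elements of the open orbits in $\bZ$ and $\bZ^-$ \emph{regular}.

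\begin{lem}\label{lem:frame}
Suppose that the characteristic is not $2$ or $3$. A nontrivial element of the center of the unipotent radical of a parabolic subgroup is conjugate, over the algebraic closure, to a regular element of $\bZ$ for some frame.
\end{lem}

\begin{proof}
Take the parabolic subgroup to be standard. The \emph{level} of a root is the sum of its coefficients at the simple roots outside the Levi factor. The center in question is the product of the root subgroups of the highest level $N$. It is an abelian unipotent radical in the subsystem subgroup given by the roots of levels $0,\pm N$. By \cite{RRS}, each of its nontrivial elements is conjugate to $\prod x_{\beta_i}(1)$ for some pairwise orthogonal long roots $\beta_i$ of level $N$.

Put $\lambda=\sum\beta_i^\vee$. The product of the reflections in the $\beta_i$ changes the level of a root $\gamma$ by $-N\gen{\gamma,\lambda}$. All levels lie in $[-N,N]$, so $|\gen{\gamma,\lambda}|\le2$.
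\end{proof}

\section{Opposite lines and the big cell}

We keep a frame fixed. For $a\in\bZ(K)$ or $\bZ^-(K)$ and a subfield $k$, we write $ka$ for the group of scalar multiples of $a$ by elements of $k$.

Let $b\in\bZ^-(K)$ be regular. Conjugating the diagonal homomorphism by $\bL$, we get a homomorphism $\phi:\SL_2\to\bG$ with torus $\lambda$, and a regular element $b^*\in\bZ$, such that
\[
\phi\begin{pmatrix}1&0\\t&1\end{pmatrix}=tb,\qquad
\phi\begin{pmatrix}1&t\\0&1\end{pmatrix}=tb^*.
\]
Put $w_b=\phi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A calculation in $\SL_2$ gives
\begin{equation}\label{eq:bruhat}
tb=(t\inv b^*)\,w_b\,\lambda(t)\,(t\inv b^*)\qquad(t\neq0).
\end{equation}
In particular ${}^{b^*}\bP^-={}^b\bP$. The group $\bQ(K)$ acts simply transitively on the parabolic $K$-subgroups opposite to $\bP$. It follows that $b^*$ is determined by $b$, and that $b^*$ and $w_b$ lie in $\bG(K)$.

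\begin{lem}\label{lem:main}
Let $G\le\bG(K)$ be definable, and let $k$ be a definable subfield with $|k|\ge4$. Suppose that $G$ contains $ka$ and $kb$, where $a\in\bZ(K)$ and $b\in\bZ^-(K)$ are regular. Then $G$ contains $kb^*$, and hence $\lambda(k^\times)$.

Similarly, if $\beta$ is any root and $G$ contains $x_\beta(kc)$ and $x_{-\beta}(kd)$ with $cd\neq0$, then $G$ contains $x_\beta(kd\inv)$.
\end{lem}

\begin{proof}
The proof of the second assertion is that of the first, with $\bU_{\pm\beta}$ and $\beta^\vee$ in place of $\bZ^{\pm}$ and $\lambda$. So we give only the first.

Keep $a$ fixed, and let $b$ range over the regular elements such that some $\bG(K)$-conjugate of $G$ contains $ka$ and $kb$. Let $H(b)$ be the intersection of all such conjugates. These groups are uniformly definable. Each is normalized by $\lambda(k^\times)$, because $ka$ and $kb$ are. Call $b$ \emph{good} if $kb^*\le H(b)$. We will show that every $b$ is good.

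Let $b'={}^{w_b}a$, a regular element of $\bZ^-(K)$. By \eqref{eq:bruhat}, for $t\in k^\times$ we have
\[{}^{tb}(ka)={}^{t\inv b^*}(kb').\]
Since $t\inv b^*$ centralizes $ka$, the group $H(b')$ is defined, and
\begin{equation}\label{eq:incl}
{}^{rb^*}H(b')\le H(b)\qquad\text{for all }r\in k^\times.
\end{equation}
Fix $t\in k^\times$ with $t^2\ne1$. For $z\in\bZ$ we have
\begin{equation}\label{eq:comm}
{}^z\lambda(t)=\bigl((1-t^2)z\bigr)\,\lambda(t).
\end{equation}

\smallskip\noindent\textbf{Claim 1.} If ${}^{b^*}H(b')=H(b)$, then $b$ is good.

\smallskip
Let $N$ be the normalizer of $H(b)$ in $\bG(K)$. It contains both $\lambda(k^\times)$ and ${}^{b^*}\lambda(k^\times)$. By \eqref{eq:comm}, it contains $(1-t^2)b^*$.

Let $k_2$ be the additive span of the squares of $k$, which is a subfield. Conjugation by $\lambda(k^\times)$ shows that $\{c\in k_2\mid cb^*\in N\}$ is an ideal of $k_2$, and we have just seen that it is nonzero. Thus $b^*\in N$. As $b\in H(b)\le N$, formula \eqref{eq:bruhat} gives $w_b\in N$. Therefore $H(b)$ contains ${}^{w_b}(kb)=kb^*$.

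\smallskip\noindent\textbf{Claim 2.} If $b'$ is good, then $b$ is good.

\smallskip
The group $H(b')$ contains the image of $\SL_2(k)$ associated with $b'$, and so contains $\lambda(t)$. By \eqref{eq:incl}, $H(b)$ contains ${}^{rb^*}\lambda(t)$ for all $r\in k^\times$. By \eqref{eq:comm}, it then contains $(1-t^2)(r-r')b^*$ for all $r,r'\in k^\times$. These elements exhaust $kb^*$.

\smallskip
Now put $b_0=b$ and $b_{n+1}=b_n'$. By \eqref{eq:incl}, the groups
\[{}^{b_0^*\cdots b_{n-1}^*}H(b_n)\]
form a descending chain, and they are uniformly definable. By (DCC), two consecutive terms coincide. So some $b_n$ is good by Claim 1, and $b_0$ is good by Claim 2.
\end{proof}

For a subgroup $G$ of $\bG(K)$ we write
\[Q=G\cap\bQ,\qquad Q^-=G\cap\bQ^-,\qquad L=G\cap\bL,\qquad A=G\cap\bZ.\]
If $G$ is dense, some $G$-conjugate of $\bP$ is opposite to $\bP$. After conjugating $G$ by an element of $\bQ(K)$, which does not change $A$, we may suppose that $\bP^-$ is $G$-conjugate to $\bP$. We then say that $G$ is \emph{in standard position}.

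\begin{prop}\label{prop:cell}
Let $G$ be definable, dense, and in standard position. Suppose that $ka\le G$, where $a\in\bZ(K)$ is regular and $k$ is a definable subfield with $|k|\ge4$. Then the following hold.
\begin{enumerate}
\item $\lambda(k^\times)\le G$.
\item $Q$ is transitive on the $G$-conjugates of $\bP$ opposite to $\bP$.
\item $G\cap\bQ^-\bL\bQ=Q^-LQ$. Thus $Q^-,L,Q$ are dense in $\bQ^-,\bL,\bQ$.
\item The group $E=\gen{Q,Q^-}$ is normal in $G$, and $G=EL$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) An element of $G$ conjugating $\bP$ to $\bP^-$ carries $ka$ to $kb$ for a regular $b\in\bZ^-(K)$. Apply Lemma~\ref{lem:main}.

(2) Suppose that ${}^q\bP^-$ is $G$-conjugate to $\bP$, where $q\in\bQ(K)$. We must show that $q\in G$. Applying (1) to ${}^{q\inv}G$, we get ${}^q\lambda(k^\times)\le G$. Hence
\[q\,\lambda(t)\,q\inv\lambda(t)\inv\in Q\qquad(t\in k^\times).\]
The image of this element in $\bQ/\bZ$ is $1-t$ times the image of $q$. The image of $Q$ is a $k$-subspace by (1), so it contains the image of $q$. Multiplying $q$ by an element of $Q$, we may assume that $q\in\bZ$. Then $(1-t^2)q\in A$ by \eqref{eq:comm}. By (1), $A$ is a vector space over the field spanned by the squares of $k$. So $q\in A$.

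(3) Statement (2) also holds with $\bP$ and $\bP^-$ interchanged. Let $g=q^-\ell q\in G$. Then ${}^g\bP={}^{q^-}\bP$ and ${}^{g\inv}\bP^-={}^{q\inv}\bP^-$. So $q^-$ and $q$ lie in $G$, and hence so does $\ell$. The statement about density follows, because $\bQ^-\bL\bQ$ is open in $\bG$ and is the direct product of its factors as a variety.

(4) The group $L$ normalizes $E$. As $\bQ$ and $\bQ^-$ generate $\bG$, the group $E$ is dense. So every coset $Eg$ with $g\in G$ meets $\bQ^-\bL\bQ$, and (3) gives $g\in EL$.
\end{proof}

\section{The field of definition}

\begin{prop}\label{prop:form}
Let $G$ be definable, dense, and in standard position. Suppose that $A$ contains a regular element, and that its multiplier field $F=F(A)$ has at least four elements. Then $F$ is infinite, and $F[\rho(G)]$ is an $F$-form of the algebra $\End(V)$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:cell} applies with $k=F$. Identify $\bZ$ with $V_2$ by (P2). The group $L$ is dense in $\bL$, so it acts absolutely irreducibly on $V_2$, and it preserves $A$. By Lemma~\ref{lem:PI} its traces on $V_2$ lie in $F$. The trace is not constant on $\bL$, so $F$ is infinite.

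Let $\pi:V\to V_2$ be the projection along the other weight spaces of $\lambda$. We claim that
\begin{equation}\label{eq:corner}
\pi\rho(g)A\subseteq A\qquad\text{for all }g\in G.
\end{equation}
If $g=q^-\ell q$ lies in the big cell, then $\pi\rho(g)$ agrees with $\rho(\ell)$ on $V_2$. Since $\ell\in L$, the claim holds for such $g$.

For the general case, take $1\ne a\in A$. The $G$-conjugates of the algebraic line through $a$ generate a nontrivial closed normal subgroup, which is $\bG$. So there are $g_1,\dots,g_n\in G$ for which
\[\gamma(t_1,\dots,t_n)={}^{g_1}(t_1a)\cdots{}^{g_n}(t_na)\]
defines a dominant morphism to $\bG$. Note that $\gamma(F^n)\subseteq G$ and $\gamma(0)=1$. Fix $g\in G$ and $v\in A$. The map
\[F^n\to V_2/A,\qquad t\mapsto\pi\rho(g\gamma(t))v+A,\]
is a polynomial map into an $F$-vector space. It vanishes whenever $g\gamma(t)$ lies in the big cell, that is, off a proper Zariski closed set. Since $F$ is infinite, it vanishes identically. Taking $t=0$ proves \eqref{eq:corner}.

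Now consider
\[B=\{v\in V\mid\pi\rho(g)v\in A\text{ for all }g\in G\}.\]
This is a definable $G$-invariant $F$-subspace of $V$. By \eqref{eq:corner} we have $B\cap V_2=A$, and so $F(B)=F$. As $\rho(G)$ is absolutely irreducible, Lemma~\ref{lem:PI} completes the proof.
\end{proof}

\begin{thm}\label{thm:nsop}
Let $K$ be a field of characteristic other than $2,3$ whose theory does not have the strict order property. Let $\bG$ be simple of adjoint type, and let $G\le\bG(K)$ be definable and dense. Then $G$ is isotropic if and only if
\[\bH(F)^+\le G\le\bH(F)\]
for some definable subfield $F$ of a finite extension of $K$, and some $F$-isotropic $F$-form $\bH$ of $\bG$.
\end{thm}

\begin{proof}
The center of the unipotent radical of a proper parabolic $F$-subgroup of $\bH$ is a nontrivial vector group over $F$. So the condition is sufficient.

Suppose that $G$ is isotropic. By Lemma~\ref{lem:frame}, after a finite extension and a conjugation we may assume that $\bG$ is split, that $A$ contains a regular element for some frame, and that $G$ is in standard position. The field $F=F(A)$ contains the prime field, so it has at least five elements. Thus Propositions~\ref{prop:cell} and~\ref{prop:form} apply.

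Let $\bH$ be the Zariski closure of $\rho(G)$ in the unit group of $F[\rho(G)]$, the latter viewed as an algebraic group over $F$. Since $\rho$ is a closed immersion, $\bH$ is an $F$-form of $\bG$, and $G\le\bH(F)$.

The cocharacter $\lambda$ maps the infinite group $F^\times$ into $G$, so it is defined over $F$. Therefore so are $\bP$, $\bQ$ and $\bZ$, and their opposites. The same goes for the linear structures on $\bZ$ and $\bQ/\bZ$, which are determined by $\lambda$.

Now $A$ is an $F$-subspace of $\bZ(F)$. It spans $\bZ$, by the irreducibility of the action of $L$. So $A=\bZ(F)$. Similarly the image of $Q$ is a dense $F$-subspace of $(\bQ/\bZ)(F)$, and so is all of it. Thus $Q=\bQ(F)$, and by symmetry $Q^-=\bQ^-(F)$. The $F$-points of the unipotent radicals of two opposite proper parabolic $F$-subgroups generate $\bH(F)^+$ \cite[\S\,6]{BT}. Hence $\bH(F)^+\le G$.
\end{proof}

\section{Groups of mixed type}\label{sec:mixed}

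From now on $K$ is stable and of characteristic $p>0$. By \cite{CFTY}, both $K$ and its infinite definable subfields are separably closed. We use the frame $\{\theta\}$, so that $\lambda=\theta^\vee$ and $\bZ=\bU_\theta$. For a definable group $G\le\bG(K)$ we put
\[A_\beta=\{a\in K\mid x_\beta(a)\in G\}.\]

Suppose that $A_\beta$ and $A_{-\beta}$ are nonzero vector spaces over an infinite definable field. Applying Lemma~\ref{lem:main} to $\beta$ and to $-\beta$, we see that inversion interchanges their nonzero elements. So $G$ contains
\[n_\beta(a)=x_\beta(a)\,x_{-\beta}(-a\inv)\,x_\beta(a)\qquad(0\neq a\in A_\beta),\]
which represents the reflection in $\beta$. It also contains $\beta^\vee(a/a')=n_\beta(a)n_\beta(a')\inv$ for nonzero $a,a'\in A_\beta$.

Call $\ell\in\bT$ \emph{separating} if the values $\beta(\ell)$ at the roots are pairwise distinct, and $\beta(\ell)^2\ne\gamma(\ell)$ for all roots $\beta,\gamma$. These elements form a nonempty open subset of $\bT$. It is invariant under the Weyl group and under taking $p$-th powers.

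\begin{lem}\label{lem:roots}
Let $G$ be definable, dense, and in standard position. Suppose that $A_\theta$ is a nonzero vector space over an infinite definable field $k$. Suppose also that $G\cap\bT$ contains a separating element $\ell$ whose root values all lie in $k$. Then $A_\beta$ is a nonzero $k$-space whenever $\gen{\beta,\lambda}\neq0$, and $Q$ and $Q^-$ are generated by the corresponding groups $x_\beta(A_\beta)$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $Q$. By Proposition~\ref{prop:cell}, its image in $\bQ/\bZ$ is a dense $k$-subspace. This image is invariant under $\ell$, which acts on the root spaces by distinct scalars in $k$. So it is the direct sum of its intersections with the root spaces, and each of these is nonzero by density.

It remains to lift these intersections. Suppose that $q=x_\beta(a)x_\theta(b)\in G$ with $\gen{\beta,\lambda}=1$, and put $t=\beta(\ell)$. Then $G$ contains
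\[{}^\ell q\cdot({}^{\lambda(t)}q)\inv=x_\theta\bigl((\theta(\ell)-t^2)b\bigr).\]
As $\theta(\ell)-t^2\in k^\times$, we have $b\in A_\theta$, and hence $a\in A_\beta$.
\end{proof}

\begin{lem}\label{lem:torus}
Let $G$ be definable, and suppose that every $A_\beta$ is a nonzero vector space over an infinite definable field $k$. Let $E$ be generated by the groups $x_\beta(A_\beta)$. Then $G=E\,(G\cap\bT)$.
\end{lem}

\begin{proof}
We use induction on the rank of $\bG$. The group $G$ is dense. It is in standard position, since it contains an element $n_\theta(a)$. The groups $\beta^\vee(k^\times)$ lie in $E$ and generate a dense subgroup of $\bT$, in which we can find a separating element with root values in $k$. By Lemma~\ref{lem:roots} and Proposition~\ref{prop:cell}(4), we have $G=EL$. In rank one $\bL=\bT$, and we are done.

In general, let $\bL_i$ run over the simple factors of the adjoint group of $\bL$, and let $G_i$ be the image of $L$ in $\bL_i(K)$. Let $\beta$ be a root of $\bL_i$, and suppose that $g\in L$ maps to $x_\beta(a)$. Then $g=x_\beta(a)c$, where $c$ centralizes $\bU_{\pm\beta}$. For $t\in k^\times$, the commutator of $\beta^\vee(t)$ with $g$ is $x_\beta((t^2-1)a)$. Hence $a\in A_\beta$.

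Thus the root groups of $G_i$ are given by the same sets $A_\beta$, and the inductive hypothesis applies to $G_i$. Multiplying an element of $L$ by suitable elements of $E\cap\bL$, one factor at a time, we can arrange that its image in every $\bL_i$ is diagonal. It then lies in $\bT$.
\end{proof}

\begin{prop}\label{prop:mixed}
Let $G\le\bG(K)$ be definable and dense. Suppose that $A_\theta\neq0$ and that $F=F(A_\theta)$ has at least four elements. Then $F$ is separably closed and, after conjugation by an element of $\bP(K)$,
\[G=E(\Lambda_l,\Lambda_s)\,(G\cap\bT)\]
for a definable mixed system over $F$. The sets $A_\beta$ are then equal to $\Lambda_l$ or $\Lambda_s$, according to the length of $\beta$.
\end{prop}

\begin{proof}
Put $G$ in standard position. By Proposition~\ref{prop:form}, $F$ is infinite, hence separably closed, and the eigenvalues of the elements of $\rho(G)$ are algebraic over $F$.

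As $L$ is dense in $\bL$, it contains an element $\ell$ which is conjugate in $\bL$ to a separating element. The weights of $\rho$ include the long roots, and these generate a subgroup of finite index in the root lattice. So all root values of $\ell$ are algebraic over $F$, and hence purely inseparable. Replacing $\ell$ by a suitable power $\ell^{p^n}$, we may assume that they lie in $F$. The connected centralizer of $\ell$ is a maximal torus of $\bL$ defined over $K$, and it is split. After conjugation by an element of $\bL(K)$ we have $\ell\in\bT$.

By Lemma~\ref{lem:roots}, $A_\beta$ is a nonzero $F$-space whenever $\beta$ is not orthogonal to $\theta$. So the reflections in these roots have representatives in $G$. They generate a subgroup $W'$ of the Weyl group $W$. This subgroup is normalized by the reflections in the roots orthogonal to $\theta$, and hence is normal in $W$. It contains reflections in roots of each length, since the roots of a given length span the ambient space. So $W'=W$. It follows that every $A_\beta$ is a nonzero $F$-space, and Lemma~\ref{lem:torus} applies.

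Since $\bG$ is adjoint, we may conjugate by an element of $\bT(K)$ so that $1\in A_\alpha$ for each simple root $\alpha$. The elements $n_\alpha(1)$ of $G$ permute the parametrized root subgroups up to sign. Therefore $A_\beta$ depends only on the length of $\beta$. Call these sets $\Lambda_l$ and $\Lambda_s$. Both contain $1$, and hence $F$. As $\beta^\vee(a)\in G$ for $0\neq a\in A_\beta$, we have
\begin{equation}\label{eq:cartan}
a^{\gen{\gamma,\beta^\vee}}A_\gamma=A_\gamma\qquad\text{for all roots }\beta,\gamma\text{ and all }0\ne a\in A_\beta.
\end{equation}

We read off the consequences of \eqref{eq:cartan}, recalling that $F=F(\Lambda_l)$ is separably closed.
\begin{itemize}
\item The square of any element of $\Lambda_l$ lies in $F$. So $\Lambda_l=F$ unless $p=2$.
\item Suppose that there are two root lengths, and let $m\in\{2,3\}$ be the ratio of their squares. Then $\Lambda_l\Lambda_s\subseteq\Lambda_s$, and in particular $\Lambda_l\le\Lambda_s$. The $m$-th power of any element of $\Lambda_s$ lies in $F$. So $\Lambda_l=\Lambda_s=F$ unless $p=m$.
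\item If two roots of the same length make an angle $2\pi/3$, the corresponding set is a field. If that set is $\Lambda_l$, it equals $F$.
\end{itemize}
The last point applies to the long roots except in types $A_1$ and $C_n$ (including $B_2$). It applies to the short roots in types $C_n$ with $n\ge3$, $F_4$, and $G_2$. This leaves the cases of Definition~\ref{def:system}.
\end{proof}

\section{The rank 1 case, and the classification}

To apply Proposition~\ref{prop:mixed} we need a root group whose multiplier field is not too small. In rank one we can find such a group starting from nothing. We use the classical fact that two matrices generating an irreducible subgroup of $\PGL_2$ are inverted by a common involution.

We regard $\PGL_2$ as acting on the projective line. An infinite proper closed subgroup fixes a point or preserves a pair of points. By the \emph{root group} of a subgroup $G$ at a point we mean the group of unipotent elements of $G$ fixing that point.

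\begin{prop}\label{prop:rank1}
Suppose that $K$ is $\aleph_0$-saturated, and let $G\le\PGL_2(K)$ be definable and dense. Then at some point of $\mathbb P^1(K)$ the root group of $G$ is nontrivial and has an infinite multiplier field.
\end{prop}

\begin{proof}
Call a pair of elements \emph{dense} if it generates a dense subgroup. Every dense definable subgroup contains a dense pair. Indeed, by saturation it has an element at which $\mathrm{tr}^2/\det$ is transcendental over the prime field. This element is semisimple and of infinite order. For the second element, take one which moves its pair of fixed points to a disjoint pair.

For a dense pair $a,b$ in $G$, let $H(a,b)$ be the intersection of all $\PGL_2(K)$-conjugates of $G$ containing $a$ and $b$. By (DCC) we can choose the pair so that $H=H(a,b)$ is minimal. Then $H=H(c,d)$ for every dense pair $c,d$ in $H$. Let $N$ be the normalizer of $H$ in $\PGL_2(K)$. We note that
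\begin{equation}\label{eq:normal}
\text{if $g\in\PGL_2(K)$ and $H\cap{}^{g\inv}H$ is dense, then $g\in N$.}
\end{equation}
For if $c,d$ is a dense pair in the intersection, then ${}^gH=H({}^gc,{}^gd)=H$.

Choose a semisimple $h\in H$ of infinite order. As $K$ is separably closed, we may choose the coordinate $\zeta$ so that $h$ is $\zeta\mapsto\kappa\zeta$. Let
\[
\Delta=\{t\in K^\times\mid(\zeta\mapsto t\zeta)\in N\},\qquad
\Omega=\{t\in K^\times\mid(\zeta\mapsto t/\zeta)\in N\}.
\]
Thus $\Delta$ is an infinite group, and $\Omega$ is either empty or a coset of $\Delta$.

\smallskip\noindent\textbf{Claim.} If $n=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in N$ has no zero entry, then $-b/c\in\Omega$.

\smallskip
The involution $\iota:\zeta\mapsto-b/(c\zeta)$ inverts $h$. It also inverts $n$, since $\iota n$ has trace zero. So it normalizes the normal closure of $h$ in $\gen{h,n}$. The group $\gen{h,n}$ is dense, so this normal closure is dense too, and it is contained in $H$. The claim follows from \eqref{eq:normal}.

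\smallskip
In particular $\Omega\neq\emptyset$, so $N$ contains an element interchanging $0$ and $\infty$.

Suppose that some element of $N$ has exactly one zero entry. Multiplying it by such an interchange, on one or both sides as needed, we obtain $n\in N$ fixing $\infty$ but not $0$. Then $[n,h]$ is a nontrivial translation in $H$. The root group of $G$ at $\infty$ is therefore nontrivial, and its multiplier field contains $\kappa$. This is the desired conclusion.

So assume that no element of $N$ has exactly one zero entry. We will reach a contradiction. By density we can choose
\[
n=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
n'=\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}
\]
in $N$, with no zero entries, such that $bc/ad\ne(b'c'/a'd')^{\pm1}$. For $t\in\Delta$ the group $N$ contains
\[
n\begin{pmatrix}t&0\\0&1\end{pmatrix}n'=
\begin{pmatrix}aa't+bc'&ab't+bd'\\ca't+dc'&cb't+dd'\end{pmatrix}.
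\]
By the choice of $n$ and $n'$, this matrix is neither diagonal nor antidiagonal. So it has no zero entry. Fix $\omega\in\Omega$. By the Claim, the M\"obius transformation
\[\psi(t)=-\omega\inv\,\frac{ab't+bd'}{ca't+dc'}\]
maps $\Delta$ into $\Delta$. The sets $\psi^i(\Delta)$ are uniformly definable, so $\psi(\Delta)=\Delta$ by (DCC).

Let $M$ be the stabilizer of the set $\Delta\subseteq\mathbb P^1(K)$ in $\PGL_2(K)$. This is a definable group. It contains the group $D$ of multiplications by elements of $\Delta$, which is transitive on $\Delta$. It also contains $\psi$, which has no zero entry. So $M$ is dense.

Let $M_1$ be the stabilizer of the point $1$. Since $M=DM_1$, the closure of $M_1$ has dimension $2$, and is a Borel subgroup. Hence the root group of $M$ at $1$ is nontrivial, and its multiplier field $F$ is infinite. Apply Proposition~\ref{prop:mixed} to $M$. We obtain a new coordinate $\eta$, in which our point is $\infty$, and a mixed system $\Lambda$ over $F$. By Proposition~\ref{prop:cell}(2), in this coordinate
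\[\Delta=M\cdot\infty=\Lambda\cup\{\infty\}.\]

The element $h$ lies in $D$ and fixes no point of $\Delta$. Multiplying it on both sides by translations in $M$, we obtain an element $\eta\mapsto v/\eta$. The group $M$ also contains $\eta\mapsto-1/\eta$, so $v\Lambda=\Lambda$, and $v\in F^\times$. Thus $h$ is conjugate in $M$ to a transformation
\[\eta\mapsto u+v/\eta\qquad(u\in\Lambda,\ v\in F^\times).\]
Its two fixed points are the roots of $\eta^2-u\eta-v$, and they are distinct.

If $p\neq2$, then $\Lambda=F$ is separably closed, so the roots lie in $\Lambda$. If $p=2$, then $u\ne0$, and $\eta/u$ is a root of the separable polynomial $Y^2+Y+v/u^2$ over $F$. So the roots lie in $uF\subseteq\Lambda$. In both cases $h$ fixes a point of $\Delta$, a contradiction.
\end{proof}

\begin{thm}\label{thm:rank1}
Let $K$ be an infinite stable field of characteristic $p>0$, and let $G$ be a definable subgroup of $\PGL_2(K)$ which is neither finite nor solvable. Then $G$ is conjugate to $E(\Lambda,\Lambda)\,T$, where $\Lambda$ is definable and $T$ is a diagonal subgroup. Either $\Lambda$ is a separably closed field, or $p=2$ and $\Lambda$ is a subspace of $F^{1/2}$ containing $F$, over a definable separably closed field $F$.
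\end{thm}

\begin{proof}
The group $G$ is dense, and remains so in elementary extensions. The existence of a nontrivial root group whose multiplier field has at least four elements is a first order condition. It holds in a saturated extension by Proposition~\ref{prop:rank1}, and hence in $K$. Apply Proposition~\ref{prop:mixed}.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be an infinite stable field of characteristic $p>0$, let $\bG$ be simple of adjoint type, and let $G\le\bG(K)$ be definable and dense. Suppose that some long root subgroup contains at least three elements of $G$, or that $p\ge5$ and $G$ is isotropic. Then, after a finite extension of $K$ and a conjugation,
\[G=E(\Lambda_l,\Lambda_s)\,(G\cap\bT)\]
for a definable mixed system over a definable separably closed field. In particular, if $G$ is simple then it is a Chevalley group or a group of mixed type.
\end{thm}

\begin{proof}
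If $p\ge5$ and $G$ is isotropic, we apply Theorem~\ref{thm:nsop}. The field $F$ obtained there is infinite, hence separably closed, so $\bH$ is split. Thus $G$ meets a long root subgroup in an infinite group, and it suffices to treat the first hypothesis.

After a finite extension and a conjugation, we may assume that $A=G\cap\bU_\theta$ has at least three elements. By Proposition~\ref{prop:mixed}, it is enough to find a $\bG(K)$-conjugate of $\bU_\theta$ which meets $G$ in a nontrivial group whose multiplier field has at least four elements. This is a first order condition, so we may suppose that $K$ is $\aleph_0$-saturated.

Take $1\ne a=x_\theta(c)\in A$. Consider the elements $g\in G$ of the form $q\,n_\theta(1)\,\ell\,q'$, with $q,q'\in\bQ$ and $\ell\in\bL$; they are dense in $\bG$. For such a $g$, the group $\bS=\gen{\bU_\theta,{}^g\bU_\theta}$ is the conjugate of $\gen{\bU_{\pm\theta}}$ by $q$. Computed in $\SL_2$, the trace of $a\cdot{}^ga$ is $2-c^2\theta(\ell)$. This is a nonconstant function of $g$. By saturation we can choose $g$ so that its value is transcendental over the prime field.

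The image of $\gen{A,{}^gA}$ in the adjoint group $\PGL_2$ of $\bS$ is then infinite, and it fixes no point. It preserves no pair of points, because $|A|\ge3$. So the image of $G\cap\bS$ is dense, and Proposition~\ref{prop:rank1} gives it a nontrivial root group with an infinite multiplier field.

The kernel of $\bS(K)\to\PGL_2(K)$ is central of order prime to $p$. Taking powers, we see that this root group lifts to $G$. It lies in a root subgroup of $\bS$, which is a $\bG(K)$-conjugate of $\bU_\theta$, as required.

Finally, $E(\Lambda_l,\Lambda_s)$ is generated by the root groups of $G$, so it is normalized by $G\cap\bT$, and hence by $G$. If $G$ is simple, the two groups are equal.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Both the chain condition and the definability of the linear representation are needed. The group $\PGL_2(\mathbb Z_p)$ is dense, isotropic, and definable in the dependent field $\mathbb Q_p$, and it does not satisfy the conclusion of Theorem~\ref{thm:nsop}. Next let $k$ be an infinite field and let $s$ be transcendental over $k$. The subgroup of $\PGL_2(k(s))$ generated by $x_\theta(k)$ and $x_{-\theta}(ks)$ is the free product of these two abelian groups. It is stable as a pure group, by Sela's theorem on free products \cite{Se}. But by Lemma~\ref{lem:main}, a field with a predicate for this subgroup has the strict order property.

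The diagonal factor in Theorems~\ref{thm:rank1} and~\ref{thm:main} is the one which Chatzidakis and Cherlin were led to introduce for reasons of definability. Our results reduce the study of the groups considered here to that of a field with two additive subgroups and a subgroup of a torus. Many stable structures of this kind are constructed in \cite[\S\,2]{CC}. We have not tried to decide which of them are stable in general.

In characteristic $2$ our argument requires two involutions in the same root subgroup, and we do not know whether one would suffice. The main problem left open is the following.

\begin{question}
Let $K$ be a stable field of characteristic at least $5$, and let $\bG$ have rank at least $2$. Is every dense definable subgroup of $\bG(K)$ isotropic?
\end{question}

In rank one the answer is positive, by Theorem~\ref{thm:rank1}. The proof depends on the involution inverting a pair of elements, and a generic pair in higher rank has no such symmetry.

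\end{document}
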